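\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
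\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\res}{res}

\title{Hodge theory of abelian covers via relative homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A morphism from a complex algebraic variety $U$ to a semiabelian variety $G$ defines a cover $U^f\to U$ with group $\pi_1(G)$. Elduque and Herrad\'on Cueto constructed mixed Hodge structures (MHSs) on the quotients of $H_j(U^f)$ by powers of augmentation ideals. We give a short proof of their theorem by exhibiting these quotients as subquotients of the homology of explicit pairs of algebraic varieties. The only Hodge theory needed is Deligne's, with constant coefficients. The proof allows $U$ to be singular, and it works over $\Q$ for every $G$. We also check that it recovers the original real MHS, which is therefore always defined over $\Q$.
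\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note explains how the Hodge theory of abelian covers in \cite{EH} follows from the Hodge theory of pairs of algebraic varieties. The setting is as follows. Let $U$ be a complex algebraic variety, not necessarily smooth or connected, and let $f\colon U\to G$ be an algebraic morphism to a semiabelian variety. We write $G$ additively, and $TG$ is its tangent space at $0$. Pulling back the universal cover $\exp\colon TG\to G$ gives a covering space $\pi$:
\begin{equation}\label{eq:Uf}
\begin{tikzcd}
U^f=\{(u,z)\in U\times TG\mid f(u)=\exp z\}\arrow[r]\arrow[d,"\pi"]& TG\arrow[d,"\exp"]\\
U\arrow[r,"f"]&G.
\end{tikzcd}
\end{equation}
Let $\Lambda=\pi_1(G)$, written multiplicatively, and let $\log\gamma\in H_1(G,\Z)=\ker(\exp)$ be the vector corresponding to $\gamma\in\Lambda$. Then $\Lambda$ acts on $U^f$ by $\gamma\cdot(u,z)=(u,z+\log\gamma)$. Thus the \emph{Alexander module} $H_j(U^f,\Q)$ is a module over $R=\Q[\Lambda]$. It is finitely generated, but often of infinite dimension over $\Q$.

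Two kinds of finite dimensional pieces of Alexander modules are known to carry MHSs when $U$ is smooth.
\begin{enumerate}
\item \emph{Submodules.} The torsion submodule for $G=\C^*$ is the subject of \cite{EGHMW}. Maximal Artinian submodules of cohomological Alexander modules, for $G$ a torus, are treated in \cite{EHMW}.
\item \emph{Quotients.} The quotients by powers of the augmentation ideal of a finite index subgroup of $\Lambda$ are treated in \cite{EH}, for arbitrary $G$. These are the objects studied here.
\end{enumerate}

\subsection{Summary of the main results}
Fix $j\geq0$. For a finite index subgroup $\Gamma\leq\Lambda$, let $\fm_\Gamma$ be the augmentation ideal of $\Q[\Gamma]\subset R$, and let $G_\Gamma\to G$ be the isogeny with $\pi_1(G_\Gamma)=\Gamma$. Put
\[
M=H_j(U^f,\Q),\qquad \fm=\fm_\Lambda,\qquad V=H_1(G,\Q).
\]

\begin{theorem}\label{thm:main}
Let $f\colon U\to G$ be a morphism from a complex algebraic variety to a semiabelian variety, and let $m\geq1$.
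\begin{enumerate}
\item\label{p1} $M/\fm^mM$ has a canonical $\Q$-MHS.
\item\label{p2} For $m'\geq m$, the projection $M/\fm^{m'}M\to M/\fm^mM$ is a MHS morphism.
\item\label{p3} The linear map
\[
V\otimes M/\fm^mM\longrightarrow M/\fm^mM,\qquad
\log\gamma\otimes x\longmapsto-\sum_{i=1}^{m-1}\frac{(1-\gamma)^ix}{i}\qquad(\gamma\in\Lambda)
\]
is a MHS morphism.
\item\label{p4} For every finite index subgroup $\Gamma\leq\Lambda$, parts \eqref{p1}--\eqref{p3} remain true with $\Gamma$, $\fm_\Gamma$ and $H_1(G_\Gamma,\Q)$ in place of $\Lambda$, $\fm$ and $V$.
\item\label{p5} For finite index subgroups $\Gamma'\leq\Gamma\leq\Lambda$, the projection $M/\fm_{\Gamma'}^mM\to M/\fm_\Gamma^mM$ is a MHS morphism.
\end{enumerate}
\end{theorem}

The same statements over $\R$ follow by extension of scalars. Hence Theorem~\ref{thm:main} contains the main theorem of \cite{EH} (Theorem 1.7 there), in which $U$ is smooth and connected, and rational coefficients are allowed only if $G$ is a torus. The companion results \cite[Theorem 1.8, Corollary 1.10, Theorem 1.11]{EH} take only a few more lines, and we include them.

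\begin{theorem}[Functoriality]\label{thm:functorial}
Let $f_i\colon U_i\to G_i$ be as above for $i=1,2$, with Alexander modules $M_i$. Let $g\colon U_1\to U_2$ be a morphism and let $\rho\colon G_1\to G_2$ be a homomorphism of algebraic groups such that $f_2g=\rho f_1$. Let $\Gamma_i\leq\pi_1(G_i)$ be finite index subgroups with $\rho_*\Gamma_1\leq\Gamma_2$. Then the lift $\wt g(u,z)=(g(u),d\rho(z))$ induces MHS morphisms
\[
M_1/\fm_{\Gamma_1}^mM_1\longrightarrow M_2/\fm_{\Gamma_2}^mM_2 .
\]
\end{theorem}

\begin{corollary}[Compatibility with Deligne's MHS]\label{cor:Deligne}
The map $M/\fm_\Gamma^mM\to H_j(U,\Q)$ induced by $\pi$ is a MHS morphism.
\end{corollary}

\begin{theorem}\label{thm:ss}
For every $\gamma\in\Lambda$, the semisimple part of the action of $\gamma$ on $M/\fm_\Gamma^mM$ is a MHS automorphism.
\end{theorem}

Finally, Proposition~\ref{prop:comparison} shows that our MHS is the one of \cite{EH} whenever the latter is defined. This confirms the expectation, stated in \cite[Section 1.2]{EH}, that their MHS is defined over $\Q$ for all $G$.

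\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the background. Section~\ref{sec:family} is purely topological and contains the key step, Proposition~\ref{prop:key}. The first three parts of Theorem~\ref{thm:main} are deduced in Section~\ref{sec:MHS}. The last two are proved in Section~\ref{sec:functoriality}, together with Theorem~\ref{thm:functorial} and Corollary~\ref{cor:Deligne}.

The remaining sections are complements, not needed for Theorem~\ref{thm:main}. Section~\ref{sec:eigen} proves Theorem~\ref{thm:ss}. Section~\ref{sec:comparison} contains the comparison with \cite{EH}, and is the only place where results of that paper are used.

\subsection{Summary of the techniques and relation to earlier work}
Write $M=H_j(U,\cL)$ with $\cL=\pi_!\Q$. The heart of the problem is to put compatible MHSs on the groups $H_j(U,\cL/\fm^n\cL)$. In \cite{EH} this is done by deforming Navarro Aznar's logarithmic Dolbeault complex. One has to prove that the deformation is a mixed Hodge complex, that it resolves the right local system, that the outcome is independent of compactifications and functorial, and that it has a rational form when $G$ is a torus. Another possible route, raised as a question in \cite[Section 1.3]{EH}, is to regard $\cL/\fm^n\cL$ as an admissible variation of MHS \cite{HZ}, and then to appeal to Hodge theory with such coefficients \cite{Saito}.

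We need neither a new mixed Hodge complex nor Hodge theory with coefficients. A point $(u,z)\in U^f$ is a homotopy class of paths in $G$ from $0$ to $f(u)$, so it defines a relative homology class in degree one. The $n$-th tensor power of this class embeds $\cL/\fm^{n+1}\cL$ as a direct summand of the lowest homology of the fibers of an algebraic family of pairs $Z^n\to U$. The higher homology of the fibers has to be discarded. This is possible because of one observation: if $\alpha,\beta\in H^{>0}(G)$, then the class
\[
\alpha(x)\smile\beta(x-f(u))\quad\text{on }U\times G
\]
vanishes at both ends $x=0$ and $x=f(u)$, and restricts to $\alpha\smile\beta$ on every fiber. After that, all the required MHS morphisms come from morphisms of pairs.

Several ingredients are borrowed. The description of $\cL/\fm^{n+1}\cL$ as a symmetric power of a Kummer extension is the standard one for the logarithm sheaf \cite{BL,Wildeshaus}. The closest construction we know is that of Huber and Kings \cite[Sections 3 and 4]{HK}, who obtain this extension from the zero section and the diagonal of $G\times G$, within the six functor formalisms for Hodge modules and motives. Sending a path to its $n$-th power in a relative homology group is the idea behind Beilinson's description of truncated fundamental group rings; see \cite[Proposition 3.4]{DG} and \cite{Looijenga}. Proposition~\ref{prop:key} is a Leray--Hirsch argument, which here replaces general theorems on the Hodge theory of Leray spectral sequences such as those of \cite{Saito,Arapura}. Lastly, the use of the Artin--Rees lemma to return to $M$, and of a finite cover to handle $\Gamma$, follows \cite{EH}.

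\section{Preliminaries}\label{sec:prelim}

Varieties are reduced separated schemes of finite type over $\C$, with the analytic topology. A \emph{pair} $(X,S)$ is a variety with a closed subvariety, and
\[
(X,S)\times(X',S')=(X\times X',\ S\times X'\cup X\times S').
\]
Coefficients are rational unless otherwise indicated. We use freely that pairs can be triangulated, and that varieties have the homotopy type of finite CW complexes. Since $G$ is homotopy equivalent to a real torus, $H^*(G)$ is the exterior algebra on $H^1(G)$.

\subsection{Mixed Hodge structures}
We use the following results of Deligne.
\begin{itemize}
\item[(H1)] MHSs form an abelian category with tensor products and duals, in which kernels and cokernels are those of the underlying vector spaces \cite[Th\'eor\`eme 2.3.5]{DeligneII}. In particular, a bijective morphism is an isomorphism. Also, if $a$ is a surjective morphism and $b$ is a linear map between MHSs such that $ba$ is a morphism, then $b$ is a morphism.
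\item[(H2)] The homology of a pair has a functorial MHS, and the long exact sequence of the pair consists of MHS morphisms \cite[Sections 8.2 and 8.3]{DeligneIII}. For example, $H_1(\C,\{0,1\})=\Q$ has type $(0,0)$, and $H_q(G,0)=H_q(G)$ as MHSs for $q>0$.
\item[(H3)] The K\"unneth isomorphism for a product of pairs is a MHS isomorphism.
\end{itemize}
For varieties, (H3) is \cite[Proposition 8.2.10]{DeligneIII}. The case of pairs follows from it by (H1) and (H2): excision replaces $(X,S)$ by $(X\cup_SX,X)$, whose homology is a quotient of $H_*(X\cup_SX)$ because $X$ is a retract.

\subsection{Truncated local systems}
The stalk of $\cL=\pi_!\Q$ at $u$ has a basis $[z]$ indexed by $z\in\exp^{-1}(f(u))$. Thus $\cL$ is a local system of free $R$-modules of rank one, and $M=H_j(U,\cL)$. For $n\geq1$ let
\[
T_n=H_j(U,\cL/\fm^n\cL),\qquad I_n=\operatorname{im}(M\to T_n).
\]

\begin{lemma}\label{lem:AR}
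There exists $c\geq0$ such that, for all $n\geq1$,
\begin{enumerate}
\item $I_n$ is the image of $T_{n+c}\to T_n$, and
\item the kernel of $M\to T_{n+c}$ is contained in $\fm^nM$.
\end{enumerate}
\end{lemma}
\begin{proof}
A finite CW model of $U$ gives a complex $(C_\bullet,\partial)$ of finitely generated free $R$-modules with $M=H_j(C_\bullet)$ and $T_n=H_j(C_\bullet/\fm^nC_\bullet)$. Let $N\subset C_j$ be the module of cycles. Since $R$ is Noetherian, the Artin--Rees lemma gives $c$ such that, for all $n$,
\[
\partial C_j\cap\fm^{n+c}C_{j-1}\subset\partial(\fm^nC_j),\qquad N\cap\fm^{n+c}C_j\subset\fm^nN.
\]
If $x\in C_j$ represents a class in $T_{n+c}$, the first inclusion gives $y\in\fm^nC_j$ with $\partial y=\partial x$. The cycle $x-y$ has the same class as $x$ in $T_n$. This proves (1), the other containment being obvious. A class in the kernel of $M\to T_{n+c}$ is represented by an element of $N\cap\fm^{n+c}C_j$, so the second inclusion proves (2).
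\end{proof}

\begin{remark}[The action of $V$]\label{rem:log}
The truncated logarithm $\gamma\mapsto-\sum_{i=1}^{n-1}(1-\gamma)^i/i$ is a homomorphism from $\Lambda$ to the additive group of $R/\fm^n$, so it extends linearly to $V$. Hence $V$ acts on every $R$-module $E$ that is killed by a power of $\fm$, and $R$-linear maps commute with this action. The logarithm of $\gamma$ is $\gamma-1$ times a unit of $R/\fm^n$. Therefore $\fm^mE$ is the image of $V^{\otimes m}\otimes E\to E$.
\end{remark}

\subsection{Families of pairs and edge maps}\label{ss:edge}
By a \emph{family} over $U$ we mean a pair $Z=(X,S)$ with a morphism $p\colon X\to U$ which makes it a topologically locally trivial bundle of pairs. In the derived category of sheaves of $\Q$-vector spaces on $U$, let
\[
\cC(Z)=Rp_*\ker(\Q_X\to\Q_S).
\]
Its hypercohomology is $H^*(Z)$, and its cohomology sheaves are the local systems with stalks $H^q(Z_u)$. If $Z\times_UZ'$ is the fiberwise product of two families, the cup product gives an isomorphism
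\begin{equation}\label{eq:Kunneth}
\cC(Z)\otimes\cC(Z')\xrightarrow{\ \sim\ }\cC(Z\times_UZ'),
\end{equation}
because on stalks it is the K\"unneth isomorphism of the fibers.

Suppose that the fibers of $Z$ have no homology in degrees less than $n$, and let $\cH$ be the local system with stalks $H_n(Z_u)$. Truncation gives a morphism $\cH^\vee[-n]=\tau_{\leq n}\cC(Z)\to\cC(Z)$. Taking hypercohomology and transposing, we obtain the \emph{edge map} of the Leray spectral sequence,
\[
\kappa\colon H_{j+n}(Z)\longrightarrow H_j(U,\cH).
\]
It is natural for morphisms of families, including those that cover a morphism between the bases.

\begin{remark}\label{rem:edgeproduct}
For a pair $Y$, the complex $\cC(U\times Y)$ is the constant complex $\bigoplus_qH^q(Y)[-q]$. If $H_0(Y)=0$, it follows from \eqref{eq:Kunneth} that the edge map of $Z\times Y$ is, up to sign,
\[
H_{j+n+1}(Z\times Y)\longrightarrow H_{j+n}(Z)\otimes H_1(Y)\xrightarrow{\kappa\otimes\Id}H_j(U,\cH)\otimes H_1(Y),
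\]
where the first arrow is the K\"unneth projection.
\end{remark}

\section{A family of pairs and its local systems}\label{sec:family}

\subsection{The definition of the family}

\begin{construction}
Let $X=U\times G\times\C$, and let
\[
Z=(X,\ S_0\sqcup S_1),\qquad S_0=\{(u,0,0)\mid u\in U\},\qquad S_1=\{(u,f(u),1)\mid u\in U\}.
\]
The factor $\C$ serves to keep the two sections apart. This is a family over $U$: if $z(u)$ is a continuous local lift of $f$ to $TG$, then $(u,x,t)\mapsto(u,x-\exp(tz(u)),t)$ is a local trivialization. There are morphisms of families
\[
U\times(G,0)\xrightarrow{\ \iota\ }Z\xrightarrow{\ \eps\ }U\times(\C,\{0,1\}),\qquad
\iota(u,x)=(u,x,0),\quad\eps(u,x,t)=(u,t).
\]
We write $Z^n$ for the $n$-th fiberwise power of $Z$, with $Z^0=U$. Applying $\iota$ or $\eps$ in the $a$-th factor, for $1\leq a\leq n$, gives morphisms of families
\begin{equation}\label{eq:maps}
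Z^{n-1}\times(G,0)\xrightarrow{\ \iota_a\ }Z^n\xrightarrow{\ \eps_a\ }Z^{n-1}\times(\C,\{0,1\}).
\end{equation}
\end{construction}

The fiber $Z_u$ is $G\times\C$ relative to two points. Let $\cK$ be the local system with stalks $H_1(Z_u)$. The long exact sequence of $Z_u$ shows that $H_0(Z_u)=0$, that $\iota$ induces isomorphisms $H_q(G)\cong H_q(Z_u)$ for $q\geq2$, and that there is an exact sequence of local systems
\[
0\longrightarrow V\xrightarrow{\ \iota\ }\cK\xrightarrow{\ \eps\ }\Q\longrightarrow0.
\]
We regard $V$ as a subsystem of $\cK$. The fibers of the three families in \eqref{eq:maps} have no homology in degrees less than $n$. In degree $n$, the morphisms \eqref{eq:maps} induce up to sign the maps
\[
\cK^{\otimes(n-1)}\otimes V\xrightarrow{\ \iota_a\ }\cK^{\otimes n}\xrightarrow{\ \eps_a\ }\cK^{\otimes(n-1)},
\]
where $\iota_a$ inserts a vector in the $a$-th position and $\eps_a$ applies $\eps$ to the $a$-th factor.

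For $z\in\exp^{-1}(f(u))$, let $\sigma_z\in\cK_u$ be the class of the path $t\mapsto(\exp(tz),t)$, $0\leq t\leq1$. Lifting paths to $TG\times\C$, we see that
\begin{equation}\label{eq:sigma}
\eps(\sigma_z)=1,\qquad\sigma_{z+\log\gamma}=\sigma_z+\log\gamma.
\end{equation}

\begin{lemma}\label{lem:sym}
For $n\geq0$, the morphism $\cL\to\cK^{\otimes n}$ given by $[z]\mapsto\sigma_z^{\otimes n}$ identifies $\cL/\fm^{n+1}\cL$ with the local system of symmetric tensors. Under this identification,
\begin{enumerate}
\item the projection $\cL/\fm^{n+1}\cL\to\cL/\fm^n\cL$ is the restriction of $\eps_n$ if $n\geq1$, and
\item $v\in V$ acts by the restriction of $D_v\colon x\mapsto\sum_{a=1}^n\iota_a(\eps_a(x)\otimes v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the stalk at $u$. The endomorphism $N_v(x)=\eps(x)v$ of $\cK_u$ has square zero, and $D_v$ is the sum of its actions on the $n$ factors. Hence $\exp(D_v)=(1+N_v)^{\otimes n}$. By \eqref{eq:sigma}, our morphism is $R$-linear if $\gamma$ acts on $\cK_u^{\otimes n}$ by $\exp(D_{\log\gamma})$.

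Fix one of the classes $s=\sigma_z$. The symmetric tensors project isomorphically onto
\[
\Sym^n\cK_u=\bigoplus_{i=0}^ns^{n-i}\Sym^iV,
\]
where $D_v$ acts as $v\,\partial/\partial s$. So $\fm$ lowers the degree in $s$, the ideal $\fm^{n+1}$ acts as zero, and the logarithm of $\gamma$ acts as $D_{\log\gamma}$. The image of $\cL_u/\fm^{n+1}\cL_u$ contains $s^n$ and is stable under all the $D_v$, so it is all of $\Sym^n\cK_u$. Both spaces have dimension $\binom{n+\dim V}{n}$, so the map is bijective. This proves the identification and (2). Part (1) follows from $\eps(\sigma_z)=1$.
\end{proof}

\subsection{The edge map of the fiberwise powers}

\begin{proposition}\label{prop:key}
For $n\geq0$, the edge map $\kappa\colon H_{j+n}(Z^n)\to H_j(U,\cK^{\otimes n})$ fits into an exact sequence
\[
\bigoplus_{a=1}^n\ \bigoplus_{q\geq2}H_{j+n-q}(Z^{n-1})\otimes H_q(G)\xrightarrow{\ \sum_a(\iota_a)_*\ }H_{j+n}(Z^n)\xrightarrow{\ \kappa\ }H_j(U,\cK^{\otimes n})\longrightarrow0.
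\]
\end{proposition}
\begin{proof}
Let $\cC=\cC(Z)$, and let $\cB$ be the constant complex $\bigoplus_{q\geq2}H^q(G)[-q]$ on $U$. Let $\lambda\colon\cC\to\cB$ be the pullback by $\iota$, followed by the projection that forgets $H^1(G)$. It induces isomorphisms on cohomology sheaves in all degrees $q\geq2$.

We first split $\lambda$. Consider the morphisms of pairs
\[
b_0\colon(X,S_0)\to(G,0),\quad b_0(u,x,t)=x,\qquad
b_1\colon(X,S_1)\to(G,0),\quad b_1(u,x,t)=x-f(u).
\]
For $q\geq2$, choose a basis of $H^q(G)$ consisting of products $\alpha\smile\beta$ of classes of positive degree. Then $\alpha,\beta\in H^*(G,0)$, so we may form
\[
b_0^*\alpha\smile b_1^*\beta\in H^q(X,S_0\cup S_1)=H^q(Z).
\]
The pullback of this class by $\iota$ restricts to $\alpha\smile\beta$ on each $\{u\}\times G$, since translations act trivially on $H^*(G)$. A class in $H^q(Z)$ is the same as a morphism $\Q_U[-q]\to\cC$. These classes therefore define a morphism $\mu\colon\cB\to\cC$ such that $\lambda\mu$ induces the identity on cohomology sheaves. In particular, $\lambda\mu$ is an isomorphism.

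Together with the truncation morphism $\cK^\vee[-1]\to\cC$, the morphism $\mu$ gives
\[
\cK^\vee[-1]\oplus\cB\xrightarrow{\ \sim\ }\cC,
\]
as one checks on cohomology sheaves. Here $\lambda$ is an isomorphism on the second summand. It vanishes on the first, because $\cB$ is concentrated in degrees at least $2$.

By \eqref{eq:Kunneth}, $\cC(Z^n)=\cC^{\otimes n}$ is now a direct sum of $2^n$ terms. Let $\lambda_a$ be $\lambda$ applied to the $a$-th factor. It kills the terms with $\cK^\vee[-1]$ in position $a$, and is an isomorphism on the sum of the others. On hypercohomology, the common kernel of $\lambda_1,\dots,\lambda_n$ is therefore the summand coming from the single term $(\cK^\vee[-1])^{\otimes n}=\tau_{\leq n}\cC(Z^n)$. In other words,
\[
0\longrightarrow H^j\big(U,(\cK^\vee)^{\otimes n}\big)\xrightarrow{\ \kappa^\vee\ }H^{j+n}(Z^n)\xrightarrow{\ (\iota_a^*)_a\ }\bigoplus_{a=1}^n\ \bigoplus_{q\geq2}H^{j+n-q}(Z^{n-1})\otimes H^q(G)
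\]
is exact. The statement is the transpose of this sequence.
\end{proof}

Note that the splitting $\mu$ is used only to prove exactness. The maps in the sequence involve no choices.

\section{Mixed Hodge structures}\label{sec:MHS}

\subsection{The MHS on the homology of the truncated local systems}

\begin{definition}\label{def:K}
By (H2) and (H3), the first map in Proposition~\ref{prop:key} is a MHS morphism. We give its cokernel $H_j(U,\cK^{\otimes n})$ the quotient MHS. This is the unique MHS for which $\kappa$ is a morphism.
\end{definition}

\begin{proposition}\label{prop:T}
The identification of Lemma~\ref{lem:sym} makes $T_{n+1}$ a sub-MHS of $H_j(U,\cK^{\otimes n})$ for all $n\geq0$. For these structures, the projections $T_{n+1}\to T_n$ and the actions $V\otimes T_n\to T_n$ are MHS morphisms, and $T_1=H_j(U)$ has Deligne's MHS.
\end{proposition}
\begin{proof}
By Definition~\ref{def:K}, Remark~\ref{rem:edgeproduct} and (H3), the edge maps of the three families in \eqref{eq:maps} are surjective MHS morphisms. By their naturality, (H1) and (H2), the maps
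\[
H_j(U,\cK^{\otimes(n-1)})\otimes V\xrightarrow{\ \iota_a\ }H_j(U,\cK^{\otimes n})\xrightarrow{\ \eps_a\ }H_j(U,\cK^{\otimes(n-1)})
\]
are MHS morphisms. For the same reason, permutations of the factors of $\cK^{\otimes n}$ act on $H_j(U,\cK^{\otimes n})$ by MHS morphisms: up to sign, they are induced by permutations of the factors of $Z^n$.

By Lemma~\ref{lem:sym}, $\cL/\fm^{n+1}\cL$ is the direct summand of $\cK^{\otimes n}$ cut out by the average of all permutations. So $T_{n+1}$ is the image of this projector on $H_j(U,\cK^{\otimes n})$, and is a sub-MHS. Parts (1) and (2) of the same lemma express the projection and the action of $V$ through the maps $\iota_a$ and $\eps_a$, so they are MHS morphisms. Finally, for $n=0$ the edge map is the identity of $H_j(U)$.
\end{proof}

\subsection{The MHS on quotients of Alexander modules}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts \eqref{p1}--\eqref{p3}]
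Let $c$ be as in Lemma~\ref{lem:AR}. By part (1) of that lemma and Proposition~\ref{prop:T}, $I_n$ is a sub-MHS of $T_n$. It is an $R$-submodule, and the action $V\otimes I_n\to I_n$ is a MHS morphism. By Remark~\ref{rem:log}, $\fm^mI_n$ is the image of $V^{\otimes m}\otimes I_n\to I_n$, so it is a sub-MHS as well.

For $n\geq m+c$, part (2) of Lemma~\ref{lem:AR} shows that the kernel of $M\to I_n$ lies in $\fm^mM$. Hence
\begin{equation}\label{eq:definition}
M/\fm^mM\xrightarrow{\ \sim\ }I_n/\fm^mI_n,
\end{equation}
and we give the left hand side the MHS of the right hand side. It is independent of $n$, because $I_{n+1}\to I_n$ induces a bijective MHS morphism between these quotients. This proves \eqref{p1}. For \eqref{p2}, use the same large $n$ for $m$ and $m'$. The map in \eqref{p3} is induced by the MHS morphism $V\otimes I_n\to I_n$.
\end{proof}

\section{Functoriality and other ideals}\label{sec:functoriality}

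\begin{lemma}\label{lem:functorial}
Theorem~\ref{thm:functorial} holds when $\Gamma_i=\pi_1(G_i)$ for $i=1,2$.
\end{lemma}
\begin{proof}
Let $Z_i$ and $\cK_i$ be the family and the local system attached to $f_i$. The formula $(u,x,t)\mapsto(g(u),\rho(x),t)$ defines a morphism $Z_1\to Z_2$ covering $g$, and hence morphisms $Z_1^n\to Z_2^n$. By the naturality of $\kappa$, the induced map $H_j(U_1,\cK_1^{\otimes n})\to H_j(U_2,\cK_2^{\otimes n})$ is a MHS morphism. The class $\sigma_z$ is sent to $\sigma_{d\rho(z)}$, so this map restricts on $T_{n+1}$ to the map induced by $\wt g$. Now use \eqref{eq:definition}, with $n$ large enough for both $f_1$ and $f_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts \eqref{p4} and \eqref{p5}]
Let $U_\Gamma=U\times_GG_\Gamma$, and let $f_\Gamma\colon U_\Gamma\to G_\Gamma$ be the projection. The group $G_\Gamma$ is a semiabelian variety with $TG_\Gamma=TG$, so
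\[
(U_\Gamma)^{f_\Gamma}=U\times_GG_\Gamma\times_{G_\Gamma}TG=U^f,
\]
compatibly with the action of $\Gamma$. Part \eqref{p4} is thus parts \eqref{p1}--\eqref{p3} for $f_\Gamma$. For part \eqref{p5}, apply Lemma~\ref{lem:functorial} to the natural maps $U_{\Gamma'}\to U_\Gamma$ and $G_{\Gamma'}\to G_\Gamma$, whose lift is the identity of $U^f$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:functorial} and Corollary~\ref{cor:Deligne}]
Since $\rho_*\Gamma_1\leq\Gamma_2$, the map $\rho$ lifts to a homomorphism $(G_1)_{\Gamma_1}\to(G_2)_{\Gamma_2}$. It is algebraic, being a lift of an algebraic morphism through a finite \'etale cover. Together with $g$ it defines a morphism $(U_1)_{\Gamma_1}\to(U_2)_{\Gamma_2}$ whose lift is $\wt g$, and Lemma~\ref{lem:functorial} gives the theorem.

For the corollary, Theorem~\ref{thm:main}\eqref{p5} reduces us to $\Gamma=\Lambda$. Under \eqref{eq:definition}, the map is then induced by the MHS morphism $I_n\subset T_n\to T_1=H_j(U)$.
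\end{proof}

\section{Semisimple parts of deck transformations}\label{sec:eigen}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Let $f'$ be the composition $U_\Gamma\to U\to G$, and let $M'$ be its Alexander module. The corresponding cover is $U_\Gamma\times_UU^f$, with deck transformations acting on the second factor. Apply Lemma~\ref{lem:functorial} to $f_\Gamma$ and $f'$, with $g=\Id$ and $\rho$ the isogeny $G_\Gamma\to G$. The lift is
\[
\delta\colon U^f\longrightarrow U_\Gamma\times_UU^f,\qquad y\longmapsto(\bar y,y),
\]
where $\bar y$ is the image of $y$ in $U_\Gamma=U^f/\Gamma$. We obtain a MHS morphism
\[
\delta_*\colon M/\fm_\Gamma^mM\longrightarrow M'/\fm^mM'.
\]

The target of $\delta$ is the disjoint union of the translates of $\delta(U^f)$, indexed by $\Lambda/\Gamma$. Hence $M'=R\otimes_{\Q[\Gamma]}M$. The ring map $\Q[\Gamma]/\fm_\Gamma^m\to R/\fm^m$ is onto, because the logarithms of the elements of $\Gamma$ span $V$, and $V$ generates $R/\fm^m$ as an algebra. It is then bijective by a dimension count. So $\delta_*$ is a MHS isomorphism.

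Under $\delta$, the action of $\gamma$ becomes the product of the commuting maps $(\gamma,1)$ and $(1,\gamma)$. The second is a deck transformation, so it is unipotent on $M'/\fm^mM'$. The first has finite order, so it induces the semisimple part. It is the lift of an algebraic automorphism of $U_\Gamma$ which preserves $f'$, and hence induces a MHS automorphism by Lemma~\ref{lem:functorial}.
\end{proof}

\section{Relationship with the thickened logarithmic Dolbeault complex}\label{sec:comparison}

In this section $U$ is smooth and connected. We first recall the complex part of the construction in \cite[Sections 4--6]{EH}, in notation suited to the comparison.

For a compactification $\ov Y$ of a smooth variety by a simple normal crossings divisor, let $(\cA^\bullet_{\ov Y},W,F)$ be the complex valued logarithmic Dolbeault complex. It is a bifiltered sheaf of commutative differential graded algebras, compatible with pullbacks. It contains Deligne's logarithmic de Rham complex as a bifiltered quasi-isomorphic subcomplex \cite[Th\'eor\`eme 8.8]{Navarro}. In \cite{EH} one chooses such compactifications $\ov U$ and $\ov G$ to which $f$ extends. One then represents each $\alpha\in H^1(G,\C)$ by a closed invariant form $\omega_\alpha\in H^0(\ov G,\cA^1_{\ov G})$, linearly in $\alpha$, in such a way that
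\begin{equation}\label{eq:omega}
\alpha\in F^p\ \Rightarrow\ \omega_\alpha\in F^p,\qquad\alpha\in W_w\ \Rightarrow\ \omega_\alpha\in W_{w-1}.
\end{equation}
Define $\ell\colon TG\to V_\C$ by $\alpha(\ell(z))=\int_0^z\exp^*\omega_\alpha$.

Let $P_n=\bigoplus_{i\leq n}\Sym^iH^1(G,\C)$ be the space of polynomials of degree at most $n$ on $V_\C$. It is the module $R_{-(n+1)}$ of \cite{EH}, through $\phi\mapsto(v\mapsto\phi(e^v))$, and $v\in V$ acts on it by the derivative $\partial_v$. The thickened complex is
\[
\cT=\Big(P_n\otimes\cA^\bullet_{\ov U},\ \ d+\sum_i\partial_{v_i}\otimes f^*\omega_{\alpha_i}\Big)
\]
with the tensor filtrations, where $(v_i)$ and $(\alpha_i)$ are dual bases. Over $U$ it resolves the dual of $\cL_\C/\fm^{n+1}\cL_\C$. In terms of a local lift $z$ of $f$, the resolution map of \cite{EH}, followed by their isomorphism from the complexified real part to the complex part, is multiplication by $e^{-\ell(z)}$. On polynomials this is translation by $-\ell(z)$. Thus a closed section $h$ of $\cT^0$ corresponds to the linear form $[z]\mapsto h_u(\ell(z))$ on $\cL_u$.

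The real MHS of \cite{EH} on $T_{n+1}^\vee\otimes\R$ has for $F^p$ and $W_{j+w}\otimes\C$ the images of $\bH^j(\ov U,F^p\cT)$ and $\bH^j(\ov U,W_w\cT)$. (There $W$ is also truncated at an arbitrarily large index, which does not affect the result.) The MHS on $M/\fm^mM$ is that of the cokernel of $V^{\otimes m}\otimes\varprojlim T_n\to\varprojlim T_n$. Finite index subgroups are handled by passing to $U_\Gamma$.

\begin{proposition}\label{prop:comparison}
After tensoring with $\R$, the MHSs of Theorem~\ref{thm:main} coincide with those of \cite{EH}.
\end{proposition}
\begin{proof}
Working on each component of $U_\Gamma$, we may assume $\Gamma=\Lambda$. By Lemma~\ref{lem:AR}, the towers $(I_n)$ and $(T_n)$ define the same pro-object, so the cokernel above is \eqref{eq:definition}. It therefore suffices to compare the two MHSs on $T_{n+1}$. Ours makes $T_{n+1}^\vee$ a sub-MHS of $H^{j+n}(Z^n)$ through
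\begin{equation}\label{eq:injection}
T_{n+1}^\vee\longrightarrow H^j\big(U,(\cK^\vee)^{\otimes n}\big)\xrightarrow{\ \kappa^\vee\ }H^{j+n}(Z^n),
\end{equation}
where the first arrow is the transpose of symmetrization. A bijective morphism of real MHSs is an isomorphism. So it is enough to show that \eqref{eq:injection} preserves $F$ and $W$ when its source has the filtrations coming from $\cT$.

\smallskip
\textbf{A complex for $Z^n$.} For $J\in\{*,0,1\}^n$, let $X_J\subset U\times(G\times\C)^n$ be the locus where the $a$-th coordinate lies on $S_{J_a}$ whenever $J_a\neq*$. Its closure $\ov X_J$ in $\ov U\times(\ov G\times\bP^1)^n$ is isomorphic to the product of $\ov U$ with copies of $\ov G\times\bP^1$. Take symbols $\xi_{a,0},\xi_{a,1}$ of degree $1$, weight $-1$ and Hodge degree $0$, subject to the usual sign rule. Let $\xi_J$ be the product of the $\xi_{a,J_a}$ with $J_a\neq*$. The simplicial construction of Deligne's MHS (\cite[Sections 8.1 and 8.3]{DeligneIII}, \cite[Chapter 5]{PS}) computes the filtrations on $H^*(Z^n,\C)$ from the bifiltered complex
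\[
\cD=\Big(\bigoplus_J\xi_J\,\cA^\bullet_{\ov X_J},\ \ d+\sum_{a=1}^n(\xi_{a,0}\res_{a,0}+\xi_{a,1}\res_{a,1})\Big).
\]
Here $\res_{a,i}$ restricts the $a$-th coordinate to $S_i$ if $J_a=*$, and is zero otherwise.

\smallskip
\textbf{A filtered map from $\cT$ to $\cD$.} Multiplication of polynomials identifies the symmetric tensors in $P_1^{\otimes n}$ with $P_n$. This respects the filtrations and the operators $\partial_v$, which act on tensors by the Leibniz rule. Let $x_a$ be the projection to the $a$-th copy of $G$. On $P_1=\C\oplus H^1(G,\C)$, put $\theta_a(1)=-\xi_{a,1}$ and $\theta_a(\alpha)=x_a^*\omega_\alpha$. Define a map of degree $n$ to the direct image of $\cD$ on $\ov U$ by
\[
\Theta(h_1\otimes\dots\otimes h_n\otimes\eta)=\eta\wedge\theta_1(h_1)\wedge\dots\wedge\theta_n(h_n),
\]
where each $h_a$ is either $1$ or a class in $H^1(G,\C)$.

This product is killed by $\res_{a,0}$, and also by $\res_{a,1}$ if $h_a=1$. If $h_a=\alpha$, then $\xi_{a,1}\res_{a,1}$ replaces $\theta_a(\alpha)$ by $f^*\omega_\alpha$ and puts $\xi_{a,1}$ in front. Exchanging these two odd elements, we get $f^*\omega_\alpha$ in front and $\theta_a(1)$ in position $a$. Since the $\omega_\alpha$ are closed, this shows that $\Theta$ commutes with the differentials of $\cT$ and $\cD$. By \eqref{eq:omega}, it preserves $F$ and sends $W_w$ into $W_{w-n}$. Hence the induced map $\bH^j(\ov U,\cT)\to H^{j+n}(Z^n,\C)$ preserves both $F^p$ and $W_{j+w}$.

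\smallskip
\textbf{The induced map is \eqref{eq:injection}, up to sign.} Away from the boundary divisors, $\Theta$ gives a morphism from a local system placed in degree $n$ to $\cC(Z^n)\otimes\C$. Such a morphism factors uniquely through $\tau_{\leq n}$, so it is determined by its values in the groups $H^n(Z_u^n,\C)$. For $n=1$, a relative cocycle $\omega+c_0\xi_{1,0}+c_1\xi_{1,1}$ on $Z_u$ takes the value $\int_{\sigma_z}\omega+c_0-c_1$ on $\sigma_z$. So $\theta_1(h)$ takes the value $h(\ell(z))$, for every $h\in P_1$. For general $n$, it follows that a closed section $h$ of $\cT^0$ is sent, up to a sign depending only on $n$, to the symmetric element of $(\cK_u^\vee)^{\otimes n}\otimes\C$ whose value on $\sigma_z^{\otimes n}$ is $h_u(\ell(z))$. By Lemma~\ref{lem:sym}, this is the transpose of symmetrization, as required.
\end{proof}

\end{document}
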